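\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\renewcommand{\P}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\EXP}{\mathrm{EXP}}
\newcommand{\SAT}{\mathrm{SAT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\mup}{\mu_{\mathrm{p}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\red}[1]{\leq^{\P}_{\mathrm{#1}}}
\newcommand{\adv}[2]{\leq^{\P/#1}_{\mathrm{#2}}}

\title{\bf Advice, Adaptivity, and NP-Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A reduction can be strengthened by giving it advice or by allowing it
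more queries. Hitchcock and Shafei (2018) compared these resources for
NP-completeness. Their first theorem says that if NP does not have
p-measure 0, then one bit of advice enlarges the class of many-one
complete sets. They also gave evidence that queries can beat a fixed
polynomial amount of advice, and they left arbitrary polynomial advice
open.

We prove the following stronger separations:
\begin{enumerate}
\item If NP does not have p-measure 0, then some set is many-one
  complete with two bits of advice, but is not complete under uniform
  reductions with any bounded number of queries.

\item If NP is hard on average for errorless co-nondeterministic
  circuits of polynomial size, then some set is complete under uniform
  Turing reductions, but not under many-one reductions with any
  polynomial amount of advice. A subexponential hypothesis extends this
  to truth-table reductions with polynomial advice.

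\item If NP does not have p-measure 0, then every bit of advice counts.
  For each efficiently computable, nondecreasing, polynomially bounded
  $a(n)$, some set is many-one complete with $a(n)+1$ bits of advice,
  but not with $a(n)$ bits. The first theorem of Hitchcock and Shafei
  is the case $a(n)=0$.
\end{enumerate}
To our knowledge, the second result is the first separation of Cook
completeness from Karp completeness, even for uniform reductions, that
assumes only superpolynomial hardness.
\end{abstract}

\section{Introduction}

An algorithm with advice receives, along with its input, a string that
depends only on the input length \cite{KL82}. Advice can replace
randomness \cite{Adl78}, but it is not expected to make $\NP$ easy. Even
the inclusion $\NP\subseteq\coNP/\poly$ would collapse the
polynomial-time hierarchy \cite{Yap83}. Reductions with advice have been
used to study the isomorphism conjecture \cite{AW09} and to prove
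completeness results for sets of random strings \cite{ABKMR06}. It is
therefore natural to ask how advice changes the class of $\NP$-complete
sets.

All completeness notions for $\NP$ essentially coincide if $\P=\NP$, so
any separation needs a hypothesis. Lutz and Mayordomo \cite{LM96}
separated Turing (Cook) completeness from many-one (Karp) completeness
under the Measure Hypothesis $\mup(\NP)\neq0$. Later separations use
genericity \cite{AB00}, hard tally search problems \cite{PS02},
subexponentially secure one-way permutations together with a hard tally
set \cite{GHP10}, or a worst-case lower bound for a double-exponential
search problem \cite{MPV14}. Each of these hypotheses involves a lower
bound of at least $2^{n^{\eps}}$ for a problem associated with $\NP$.

Buhrman, Hescott, Homer, and Torenvliet \cite{BHHT10} studied
completeness with advice, chiefly for $\EXP$. Hitchcock and Shafei
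\cite{HS18} developed the subject for $\NP$, and theirs is the closest
earlier work. They proved separations in both directions between uniform
and nonuniform completeness, and a hierarchy theorem for advice. We take
up these three topics in turn.

\paragraph*{Separating Constant Advice from Bounded Queries.}
Under the Measure Hypothesis there is a $\adv{1}{m}$-complete set that
is not $\red{m}$-complete \cite[Theorem 3.1]{HS18}. That set is complete
under a uniform reduction with two adaptive queries. For $\EXP$, one bit
of advice is known to beat two nonadaptive queries \cite{BHHT10}. In
Section~\ref{sec:btt} we show under the Measure Hypothesis that two bits
beat every constant number of queries. One bit is enough if
$\mup(\NP\cap\coNP)\neq0$. Some limit on the queries is necessary,
because a result of Hirahara \cite{Hir15} implies that every
$\adv{\log}{T}$-complete set is $\red{T}$-complete.

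\paragraph*{Separating Turing Completeness from Polynomial Advice.}
If $\mup(\NP\cap\coNP)\neq0$, then for each $c$ there is a
$\red{2\text{-}tt}$-complete set that is not $\adv{n^c}{m}$-complete
\cite[Theorem 4.1]{HS18}. The set depends on $c$. The proof tries every
advice string, so it cannot handle all polynomials at once. Hitchcock
and Shafei close their paper by asking about separations above
$\adv{\poly}{m}$-completeness. They observe that such a separation
implies $\NP\not\subseteq\P/\poly$, which their hypotheses are not known
to imply.

In Section~\ref{sec:poly} we obtain such separations from average-case
forms of $\NP\not\subseteq\coNP/\poly$.
\begin{enumerate}
\item Under a hypothesis about polynomial-size circuits, there is a
  $\red{T}$-complete set that is not $\adv{\poly}{m}$-complete. The
  hypothesis follows from the existence of a polynomial-time demi-bit
  generator in the sense of Rudich \cite{Rud97}.
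\item Under a hypothesis about subexponential-size circuits, the same
  construction is not even $\adv{\poly}{tt}$-complete.
\end{enumerate}
We do not know these hypotheses to be comparable with
$\mup(\NP\cap\coNP)\neq0$, and our Turing reduction makes polynomially
many queries rather than two.

\paragraph*{An Exact Hierarchy Theorem for Advice.}
The hierarchy theorem of \cite[Section 6]{HS18} distinguishes polynomial
advice from logarithmic advice. In Section~\ref{sec:hier} we show under
the Measure Hypothesis that $a(n)+1$ bits are stronger than $a(n)$ bits
for many-one completeness, at every level from zero to polynomial. This
contains \cite[Theorem 3.1]{HS18} as its lowest case, with no change in
the hypothesis. The gap of one bit is the smallest possible.

\section{Preliminaries}

Binary strings are ordered by length and then lexicographically. We
write $A[x]$ for the bit that indicates whether $x\in A$, and
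$A\upharpoonright x$ for the sequence of these bits over all strings
before $x$. For strings of equal length, $u\subseteq v$ means that $v$
has a 1 wherever $u$ does. Note that $u\subseteq v$ implies $u\leq v$.
The number of ones in $u$ is $\|u\|$. We encode formulas so that every
string is a formula and every formula can be padded efficiently to any
greater length.

We write $L\adv{a(n)}{m}A$ if there are a polynomial-time function $f$
and strings $\alpha_n$ of length exactly $a(n)$ such that
$L[x]=A[f(x,\alpha_{|x|})]$ for all $x$. The notation $\adv{\poly}{m}$
allows any polynomial advice length. Truth-table (tt) and Turing (T)
reductions with advice are defined in the same way. A bounded
truth-table (btt) reduction makes a constant number of nonadaptive
queries, and it can simulate any constant number of adaptive queries. A
set is \emph{complete} for a reducibility if it is in $\NP$ and every
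set in $\NP$ reduces to it.

A \emph{martingale} starts with finite capital and makes fair bets on
the bits $R[x]$ in order, never staking more than it has. It
\emph{succeeds} on $R$ if its capital is unbounded. We call $R$
\emph{random of order $d$} if no martingale succeeds on $R$ whose bet on
$x$ is computable from $R\upharpoonright x$ in time $O(2^{|x|^d})$. We
need one fact about resource-bounded measure. It follows from the
equivalence of p-measure 0 and $\mathrm{p}_2$-measure 0 for classes
closed under $\red{m}$.

\begin{theorem}[\cite{JL95,ATZ97}]
Let $\mathcal C$ be $\NP$ or $\NP\cap\coNP$. If $\mup(\mathcal C)\neq0$,
then for every $d$, $\mathcal C$ contains a set that is random of order
$d$.
\end{theorem}

A \emph{predictor} reads $R\upharpoonright x$ and either predicts $R[x]$
or passes. A martingale \emph{backs} a predictor by keeping a separate
account for it and staking the whole account on each prediction. If the
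predictor makes $k$ predictions and all are correct, the account grows
by a factor of $2^k$.

A nondeterministic circuit accepts an input if some setting of its guess
bits makes it output 1. Section~\ref{sec:poly} uses the following
hypotheses.
\begin{description}
\item[Errorless Hypothesis.] There are $R\in\NP$ and $c\geq1$ such that,
  for every $k$ and all sufficiently large $m$, every nondeterministic
  circuit of size at most $m^k$ on $\bits^m$ that accepts no member of
  $R$ rejects at least $2^m/m^c$ nonmembers of $R$.
\item[Heuristic Hypothesis.] There are $R\in\NP$, $c\geq1$, and
  $\delta>0$ such that, for all sufficiently large $m$, every
  nondeterministic circuit of size at most $2^{m^\delta}$ disagrees with
  the complement of $R$ on at least $2^m/m^c$ strings of length $m$.
\end{description}
The second hypothesis implies the first, and the first implies
$\NP\not\subseteq\coNP/\poly$. For an example, suppose that
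$G:\bits^{m-1}\to\bits^m$ is a polynomial-time demi-bit generator
\cite{Rud97} that is secure at all large lengths. Then no
polynomial-size nondeterministic circuit accepts a quarter of $\bits^m$
while rejecting the whole range of $G$. Since the range covers at most
half of $\bits^m$, it satisfies the Errorless Hypothesis.

Finally, we use the extractors of Guruswami, Umans, and Vadhan, with
min-entropy $2m$ and output length $m$.

\begin{theorem}[\cite{GUV09}]\label{th:ext}
Fix an integer $b\geq1$. For all $N$ and $1\leq m\leq N/2$ there is a
function $E_{N,m}:\bits^N\times[D_{N,m}]\to\bits^m$, with
$D_{N,m}\leq\poly(N)$, that has the following property. If a random
variable $\Psi$ on $\bits^N$ takes no value with probability above
$2^{-2m}$, and $y\in[D_{N,m}]$ is uniform and independent of $\Psi$,
then $E_{N,m}(\Psi,y)$ is within statistical distance $N^{-b}$ of
uniform. Both $D_{N,m}$ and $E_{N,m}$ are uniformly computable in time
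$\poly(N)$.
\end{theorem}

\section{Separating Constant Advice from Bounded Queries}\label{sec:btt}

The set in \cite[Theorem 3.1]{HS18} has two copies of $\SAT$ at each
length, and the advice says which copy is intact. The damaged copy is
constant, which makes it easy to recognize. We fill the damaged copy
with random bits instead. The reduction must then choose between an
honest and a dishonest oracle, as in Hirahara's work on selectors
\cite{Hir15}. The second advice bit serves only to keep the set in
$\NP$.

\begin{theorem}\label{th:btt}
If $\mup(\NP)\neq0$, then there is a $\adv{2}{m}$-complete set that is
not $\red{btt}$-complete. If $\mup(\NP\cap\coNP)\neq0$, then there is a
$\adv{1}{m}$-complete set that is not $\red{btt}$-complete.
\end{theorem}

\begin{proof}
Let $R\in\NP$ be random of order 2. Define the two-bit string
$\tau(N)=R[10\,0^N]\,R[11\,0^N]$ and the bit $w(\phi)=R[01\phi]$. The
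set $B$ consists of pairs $\langle\phi,z\rangle$ with $z\in\bits^2$, and
$B[\langle\phi,z\rangle]$ is given by this table:
\[
\begin{array}{c|cccc}
 & \tau(|\phi|)=00 & \tau(|\phi|)=01 & \tau(|\phi|)=10 & \tau(|\phi|)=11\\
\hline
z=00 & \SAT[\phi] & 1 & 1 & 1\\
z=01 & 0 & \SAT[\phi] & w(\phi) & 1\\
z=10 & 0 & w(\phi) & \SAT[\phi] & 1\\
z=11 & 0 & 0 & 0 & \SAT[\phi]
\end{array}
\]
Each row is a monotone function of $\SAT[\phi]$, $w(\phi)$, and the two
bits of $\tau(|\phi|)$. Hence $B\in\NP$. Every set in $\NP$ reduces to
$\SAT$ by a function whose output length $N$ depends only on the input
length. Taking $\tau(N)$ as the advice shows that $B$ is
$\adv{2}{m}$-complete.

Suppose that $R$ reduces to $B$ with $q$ nonadaptive queries, and
consider the input $0^n$. Call a queried formula $\phi$ \emph{long} if
$|\phi|+2\geq n$. Queries about other formulas can be answered from
$R\upharpoonright0^n$ in time $2^{O(n)}$. Let $\phi_1<\dots<\phi_k$ be
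the long formulas, so $k\leq q$. The bits of $R$ that define
$\tau(|\phi_i|)$ and $w(\phi_i)$ all come after $0^n$. Put
\[
u_i=B[\langle\phi_i,01\rangle],\qquad v_i=B[\langle\phi_i,10\rangle].
\]
If every $\tau(|\phi_i|)$ is $01$ or $10$, then the queries with $z=00$
have answer 1 and those with $z=11$ have answer 0. In that event the
reduction outputs $G(u_1,v_1,\dots,u_k,v_k)$, where the Boolean function
$G$ is computable from $R\upharpoonright0^n$ in time $2^{O(n)}$.

Consider the game in which two players alternately choose bits
$u_1,v_1,\dots,u_k,v_k$, and the first player wins if $G=1$. One player
has a winning strategy, which we find by exhaustive search. We then make
the following predictions.
\begin{enumerate}
\item If the first player wins, predict that $R[0^n]=0$ and that every
  $\tau(|\phi_i|)$ is $10$. Predict that $w(\phi_i)$ is the $i$th move
  of the winning strategy against
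  $\SAT[\phi_1],\dots,\SAT[\phi_{i-1}]$.
\item If the second player wins, predict that $R[0^n]=1$ and that every
  $\tau(|\phi_i|)$ is $01$. Predict that $w(\phi_i)$ is the $i$th move
  of the winning strategy against $\SAT[\phi_1],\dots,\SAT[\phi_i]$.
\end{enumerate}
The prediction for a string $x$ takes time $2^{O(|x|)}$, because the
formulas it has to decide are no longer than $x$. If all predictions
were correct, the bits $u_i,v_i$ would form a play of the winning
strategy. The reduction would then output $1-R[0^n]$. So among these at
most $p=3q+1$ predictions, at least one is wrong.

We run one stage for each $n$ in a sequence with $n_{i+1}=2^{n_i}$,
where $n_1$ is large enough that the stages do not overlap. Suppose a
stage begins with capital $C$. The martingale stakes $2^{j-1-p}C$ that
the $j$th prediction is wrong, and it stops after its first win. The
stakes total less than $C$, and the net gain is $2^{-p}C$. Every stage
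multiplies the capital by $1+2^{-p}$, contradicting the randomness of
$R$.

For the second statement, take $R\in\NP\cap\coNP$. Redefine $\tau(N)$ to
be $01$ if $R[10\,0^N]=0$ and $10$ otherwise, and keep only the rows
$z=01$ and $z=10$. The resulting set is in $\NP$ because both values of
$\tau(N)$ have certificates. One advice bit specifies $\tau(N)$, and the
lower bound is unchanged.
\end{proof}

\section{Separating Turing Completeness from Polynomial Advice}
\label{sec:poly}

To defeat all polynomial advice, we attach to each formula a long
\emph{tag} that lists the answers to many instances of a hard problem.
An adaptive reduction can read the tag by binary search. A nonadaptive
reduction has to write the tag down unaided, and so it becomes a source
of solved instances. An extractor makes these instances nearly uniform,
whichever formulas the reduction chooses. We do not know in advance how
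much entropy its queries have, so the tag has one block for each
instance length.

The lexicographic comparison below is the left set technique of Ogiwara
and Watanabe \cite{OW91}. Extractors and dispersers have been combined
with demi-bits before, to construct proof complexity generators
\cite{RWZ26,LRZ26}.

Fix $R\in\NP$ and an integer $c\geq1$, and take the extractors of
Theorem~\ref{th:ext} with $b=2c+2$. For a formula $\psi$ of length $N$
and $1\leq m\leq N/2$, let $\tau_m(\psi)$ be the string of length
$D_{N,m}$ whose $y$th bit is $R[E_{N,m}(\psi,y)]$. Define
\begin{align*}
V(\psi)&=\tau_1(\psi)\,\tau_2(\psi)\cdots
  \tau_{\lfloor N/2\rfloor}(\psi)\,\SAT[\psi],\\
A&=\{\langle\psi,v\rangle : |v|=|V(\psi)|\text{ and }v\leq V(\psi)\}.
\end{align*}
The length of $V(\psi)$ is polynomially bounded and is easily computed
from $N$. We may assume that all queries to $A$ satisfy $|v|=|V(\psi)|$,
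by replacing any other query with a fixed nonmember of this form. We
divide $v$ into blocks in the same way as $V(\psi)$. A query
$\langle\psi,v\rangle$ is \emph{$m$-exact} if $|\psi|\geq2m$ and $v$
begins with $\tau_1(\psi)\cdots\tau_m(\psi)$.

\begin{lemma}\label{le:basic}
The set $A$ is $\red{T}$-complete. Moreover, given oracles for $R$ on
lengths at most $m$ and for $\SAT$ on lengths less than $2m$, one can
decide in polynomial time whether a query is $m$-exact and, if it is
not, whether it belongs to $A$.
\end{lemma}

\begin{proof}
We have $v\leq V(\psi)$ if and only if there is a $v'$ with $v\leq v'$
and $v'\subseteq V(\psi)$. Guessing $v'$ and a witness for each of its
ones shows that $A\in\NP$. Binary search with oracle $A$ finds
$V(\psi)$, whose last bit is $\SAT[\psi]$.

For the second statement, if $|\psi|<2m$ then the oracles give all of
$V(\psi)$. Otherwise they give its first $m$ blocks, and a disagreement
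with $v$ in those blocks settles the comparison.
\end{proof}

Our first lower bound assumes hardness only against polynomial-size
circuits. To force the reduction to use many different formulas, we
adapt the instance compression arguments of Fortnow and Santhanam
\cite{FS11} and Drucker \cite{Dru15}. Claim~\ref{cl:dom} is Dell's lemma
on hypergraph tournaments \cite{Del16}, which extends an argument of Ko
\cite{Ko83}.

\begin{theorem}\label{th:m}
If the Errorless Hypothesis holds, then there is a $\red{T}$-complete
set that is not $\adv{\poly}{m}$-complete.
\end{theorem}

\begin{proof}
Construct $A$ from the $R$ and $c$ of the hypothesis, and suppose that
$A$ is $\adv{\poly}{m}$-complete. Then for each $n$ there is a circuit
$f$ of size $\poly(n)$ such that, for all formulas $\phi_1,\dots,\phi_n$
of length $n$,
\[
f(\phi_1,\dots,\phi_n)\in A\iff\text{some $\phi_i$ is satisfiable}.
\]
Let $U_n$ be the set of unsatisfiable formulas of length $n$. We will
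construct polynomial-size nondeterministic circuits for $U_n$.

Put $m=\lfloor n^\beta\rfloor$. We choose the constant $0<\beta<1/2$
small enough that, for large $n$, every oracle question in
Lemma~\ref{le:basic} translates efficiently into a $\SAT$ question of
length $\lfloor\sqrt n\rfloor$.

Say that a set $Y\subseteq U_n$ \emph{refutes} a formula $\phi$ of
length $n$ if $\phi$ occurs in some $n$-tuple $\bar\phi$ of formulas of
length $n$ whose image $f(\bar\phi)=\langle\psi,v\rangle$ satisfies one
of these conditions:
\begin{enumerate}
\item[(a)] $\langle\psi,v\rangle$ is not $m$-exact and is not in $A$.
\item[(b)] There is a tuple $\bar\chi\in Y^n$ with
  $f(\bar\chi)=\langle\psi,v'\rangle$ and $v'\leq v$.
\end{enumerate}
In case (b) we have $f(\bar\chi)\notin A$, so $V(\psi)<v'\leq v$. Thus
$f(\bar\phi)\notin A$ in both cases, and every refuted formula is
unsatisfiable.

\begin{claim}\label{cl:tour}
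For all large $n$, every set $X\subseteq U_n$ of size $2n$ contains a
formula $\phi$ that is refuted by $X\setminus\{\phi\}$.
\end{claim}

\begin{proof}
Write $X=\{\phi_1^0,\phi_1^1,\dots,\phi_n^0,\phi_n^1\}$. For
$s\in\bits^n$ let
\[
\langle\psi_s,v_s\rangle=f(\phi_1^{s_1},\dots,\phi_n^{s_n}).
\]
None of these queries is in $A$. If one of them is not $m$-exact, then
(a) refutes the formulas in its tuple. If $\psi_s=\psi_{s'}$ for some
$s\neq s'$, assume by symmetry that $v_{s'}\leq v_s$, and choose $i$
with $s_i\neq s_i'$. The tuple for $s'$ omits $\phi_i^{s_i}$, so (b)
shows that the rest of $X$ refutes $\phi_i^{s_i}$.

The remaining possibility is that all $2^n$ queries are $m$-exact and
their formulas are distinct. These formulas have length at most
$\poly(n)$. So for some $N\geq2m$, at least $2^n/\poly(n)\geq2^{2m}$ of
them have length $N$. By Theorem~\ref{th:ext}, the set
\[
I=\{E_{N,m}(\psi_s,y):|\psi_s|=N,\ y\in[D_{N,m}]\}
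\]
omits at most an $N^{-b}<m^{-c}$ fraction of $\bits^m$.

Consider a nondeterministic circuit with $X$ and $f$ built in. On input
$x\in\bits^m$ it guesses $s$ and $y$. It accepts if $|\psi_s|=N$,
$E_{N,m}(\psi_s,y)=x$, and bit $y$ of block $m$ of $v_s$ is 0. Since the
queries are $m$-exact, it accepts precisely $I\setminus R$. Its size is
bounded by a polynomial in $n$, and hence in $m$, that does not depend
on $X$. For large $n$ this contradicts the Errorless Hypothesis.
\end{proof}

\begin{claim}\label{cl:dom}
For all large $n$, some $Y\subseteq U_n$ of size $O(n^3)$ refutes every
member of $U_n$.
\end{claim}

\begin{proof}
Every set refutes its own members, by (b) with
$\bar\phi=\bar\chi=(\phi,\dots,\phi)$. Enlarging a set preserves its
refutations. Start with $Y=\emptyset$, and let $W$ be the set of members
of $U_n$ that $Y$ does not yet refute. If $|W|\geq2n$, apply
Claim~\ref{cl:tour} to all subsets of $W$ of size $2n$. By averaging,
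some $Z\subseteq W$ of size $2n-1$ refutes at least
\[
\binom{|W|}{2n}\Big/\binom{|W|}{2n-1}=\frac{|W|-2n+1}{2n}
\]
members of $W\setminus Z$. Counting its own members, $Z$ refutes at
least $|W|/(2n)$ members of $W$. Add $Z$ to $Y$ and repeat. Since
$|U_n|\leq2^n$, we have $|W|<2n$ after at most $2n^2$ rounds. Then add
$W$ to $Y$.
\end{proof}

Let $\sigma(n)\geq1$ be the least size of a nondeterministic circuit for
$U_n$. With $Y$ built in, a circuit can guess a refutation of its input.
It checks (b) directly. By Lemma~\ref{le:basic}, it can check (a) using
$\poly(n)$ questions to $\SAT$ of length $\lfloor\sqrt n\rfloor$. It
guesses the answers to these questions, confirms each yes with a
satisfying assignment, and confirms each no with a nondeterministic
circuit for $U_{\lfloor\sqrt n\rfloor}$. Hence there is a $k$ such that
\[
\sigma(n)\leq n^k\,\sigma(\lfloor\sqrt n\rfloor)
\]
for all large $n$. Induction gives $\sigma(n)=O(n^{2k})$. The complement
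of $R$ therefore has polynomial-size nondeterministic circuits, which
contradicts the hypothesis.
\end{proof}

A truth-table reduction may hide one exact query among many inexact
ones. To find the useful queries, we verify the ones in a claimed block
and require that there be about the expected number of them. This device
comes from Feigenbaum and Fortnow \cite{FF93}. As in the work of
Bogdanov and Trevisan \cite{BT06}, likely and unlikely queries are
handled separately.

\begin{theorem}\label{th:tt}
If the Heuristic Hypothesis holds, then there is a $\red{T}$-complete
set that is not $\adv{\poly}{tt}$-complete.
\end{theorem}

\begin{proof}
Let $R$, $c$, and $\delta\leq1$ be as in the hypothesis, and construct
$A$ from $R$ and $c$. Suppose that $R\adv{\poly}{tt}A$. Fix a large $n$.
We may assume that the reduction makes exactly $Q=\poly(n)$ queries on
every input of length $n$. Put $m=\lfloor n^{\delta/4}\rfloor$ and
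$K=m^2$. We will approximate the complement of $R$ at length $m$ by a
nondeterministic circuit of size $\poly(n)$.

Call a formula \emph{frequent} if it occurs in some query on at least a
$2^{-K}$ fraction of the inputs $x\in\bits^n$. There are at most $Q2^K$
frequent formulas. A circuit of size $2^{O(K)}\leq2^{n^\delta}$ can
store $V(\psi)$ for all of them, together with the oracles of
Lemma~\ref{le:basic}. This circuit can simulate the reduction unless
some query is $m$-exact and has an infrequent formula. By the hypothesis
at length $n$, such a query occurs on at least an $n^{-c}$ fraction of
the inputs.

It follows that there are an index $i$ and a length $N\geq2m$ with the
following property. For at least a fraction $\gamma=1/\poly(n)$ of the
inputs $x$, the $i$th query is $m$-exact and has an infrequent formula
of length $N$. Call these inputs \emph{good}. Write $E=E_{N,m}$,
$D=D_{N,m}$, and $\eps=N^{-b}$. Let $\psi(x)$ be the formula in the
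$i$th query on $x$. When $|\psi(x)|=N$, let $z(x)$ be block $m$ of the
second component of that query.

Let $\rho$ be the density of $R$ in $\bits^m$. Call $\psi\in\bits^N$
\emph{typical} if
\[
(\rho-\eps)D\leq\|\tau_m(\psi)\|\leq(\rho+\eps)D.
\]
Fewer than $2^{2m}$ formulas violate each inequality, since otherwise
the uniform distribution on the violators would contradict
Theorem~\ref{th:ext}. Define
\[
X=\{x\in\bits^n:|\psi(x)|=N,\ z(x)\subseteq\tau_m(\psi(x)),\
  \|z(x)\|\geq(\rho-\eps)D\}.
\]
Since $R\in\NP$, the set $X$ has a nondeterministic circuit of size
$\poly(n)$. It contains every good $x$ for which $\psi(x)$ is typical.
Also, if $x\in X$ and $\psi(x)$ is typical, then $z(x)$ and
$\tau_m(\psi(x))$ differ in at most $2\eps D$ positions.

The \emph{weight} of $\psi$ is $2^{-n}|\{x\in X:\psi(x)=\psi\}|$. Let
$M(j)$ be the total weight of the typical formulas that have weight at
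most $2^{-j}$. This is nonincreasing in $j$ and is at most 1. The good
inputs with atypical formulas form at most a $2^{2m+1-K}\leq\gamma/2$
fraction of all inputs, so $M(K)\geq\gamma/2$. Hence there is a $j$ with
\[
3m\leq j\leq K-3m\qquad\text{and}\qquad M(j+3m)\geq M(j)/2.
\]
Indeed, otherwise $M(K)\leq2^{1-\lfloor m/3\rfloor}<\gamma/2$. Fix such
a $j$ and put $M=M(j+3m)\geq\gamma/2$. Call a formula of length $N$
\emph{bad} if it is atypical or has weight above $2^{-j}$. There are at
most $2^{2m+1}+2^j\leq2^{j+1}$ bad formulas. Call a formula \emph{light}
if it is typical and has weight at most $2^{-j-3m}$.

We now thin out $X\times[D]$ by hashing. Choose an integer $\ell\geq1$
such that
\[
\Lambda=2^{-j-4-\ell}\,MD\,2^{n-m}
\quad\text{satisfies}\quad
\eps^{-1/2}\leq\Lambda<2\eps^{-1/2}.
\]
This is possible, with $\ell=O(n)$, because $j+m=o(n)$. Let
$g:\bits^N\to\bits^{j+4}$ and $h:\bits^n\times[D]\to\bits^\ell$ be
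independent random affine maps over $\mathrm{GF}(2)$. Each has pairwise
independent uniform values. We say that a pair $(x,y)\in X\times[D]$
\begin{itemize}
\item \emph{points to} the string $E(\psi(x),y)$;
\item is \emph{wrong} if bit $y$ of $z(x)$ differs from
  $R[E(\psi(x),y)]$;
\item \emph{survives} if $g(\psi(x))$ and $h(x,y)$ are both zero.
\end{itemize}
Each pair survives with probability $p=2^{-j-4-\ell}$, and
$pM2^nD=\Lambda2^m$.

Let $C$ accept $u\in\bits^m$ if some surviving pair $(x,y)$ points to
$u$ and bit $y$ of $z(x)$ is 0. For fixed $g$ and $h$, this is a
nondeterministic circuit of size $\poly(n)$. It agrees with the
complement of $R$ on $u$ unless a wrong surviving pair points to $u$ or
no surviving pair points to $u$. We bound these two kinds of failure.

\begin{claim}\label{cl:wrong}
The expected number of wrong surviving pairs whose formulas are not bad
is at most $8\sqrt\eps\,2^m$.
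\end{claim}

\begin{proof}
There are at most $M(j)2^n\cdot2\eps D\leq4\eps M2^nD$ wrong pairs with
such formulas. The expected number that survive is at most
$4\eps\Lambda2^m\leq8\sqrt\eps\,2^m$.
\end{proof}

\begin{claim}\label{cl:cover}
The expected number of strings $u\in\bits^m$ to which no surviving pair
points is at most $6\sqrt\eps\,2^m$.
\end{claim}

\begin{proof}
Consider only the $M2^nD$ pairs with light formulas. In a uniformly
chosen such pair, each formula occurs with probability at most
$2^{-j-3m}/M\leq2^{-2m}$, and $y$ is uniform and independent. So the
string that the pair points to is $\eps$-close to uniform. Consequently,
all but $2\eps2^m$ strings $u$ are pointed to by at least $M2^{n-m}D/2$
of these pairs.

Fix such a $u$, and let $Z$ count the survivors among these pairs that
point to it. Then $\Ex Z\geq\Lambda/2$. Two pairs with different
formulas survive independently. Two distinct pairs with the same formula
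both survive with probability $p2^{-\ell}$, and a light formula belongs
to at most $2^{n-j-3m}D$ pairs. Therefore
\[
\mathrm{Var}\,Z\leq\bigl(1+2^{-\ell}2^{n-j-3m}D\bigr)\,\Ex Z
=\Bigl(1+\frac{16\Lambda}{M2^{2m}}\Bigr)\Ex Z\leq2\,\Ex Z,
\]
where the last step uses $\Lambda/M\leq\poly(n)$. Chebyshev's inequality
gives $\Pr[Z=0]\leq4/\Lambda\leq4\sqrt\eps$. The claim follows because
$2\eps+4\sqrt\eps\leq6\sqrt\eps$.
\end{proof}

By Markov's inequality, with probability at least $1/2$ the counts in
Claims~\ref{cl:wrong} and~\ref{cl:cover} total at most
$28\sqrt\eps\,2^m$. With probability at least $7/8$, the map $g$ is
nonzero on every bad formula. Fix $g$ and $h$ for which both events
occur. Then $C$ errs on at most a fraction
\[
28\sqrt\eps\leq28(2m)^{-c-1}<m^{-c}
\]
of $\bits^m$. Its size is $\poly(n)\leq2^{m^\delta}$, which contradicts
the hypothesis at length $m$.
\end{proof}

Advice can simulate bounded-error randomness \cite{Adl78}, so these
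theorems have the following consequences.

\begin{corollary}
Under the Errorless Hypothesis, $\red{T}$-completeness differs from
$\red{m}$-completeness, and $\adv{\poly}{T}$-completeness differs from
$\adv{\poly}{m}$-completeness. Under the Heuristic Hypothesis, some
$\red{T}$-complete set is not complete under bounded-error randomized
truth-table reductions.
\end{corollary}

\section{An Exact Hierarchy Theorem for Advice}\label{sec:hier}

The set in \cite[Theorem 3.1]{HS18} can be viewed as a lexicographic
comparison with a one-bit tag that depends only on the length. We use
longer tags of this kind. Since the advice is measured in terms of the
input length, and not the query length, each language in $\NP$ receives
its own tags.

\begin{theorem}\label{th:hier}
Let $a:\N\to\N$ be nondecreasing, polynomially bounded, and computable
in time $\poly(n)$. If $\mup(\NP)\neq0$, then there is a
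$\adv{(a(n)+1)}{m}$-complete set that is not $\adv{a(n)}{m}$-complete.
\end{theorem}

\begin{proof}
Choose $d\geq2$ with $a(n)=O(n^d)$, and let $L\in\NP$ be random of order
$d+1$. Choose $d'>d$ such that $L$ is decidable in time
$O(2^{n^{d'}})$, and let $R\in\NP$ be random of order $d'+1$.

Let $L_1,L_2,\dots$ be a standard enumeration of $\NP$, in which $L_e$
is accepted by the $e$th nondeterministic machine within $n^e+e$ steps.
A \emph{cell} is a pair $(e,k)$. Its \emph{tag} $\tau(e,k)$ is the
string of length $a(k)+1$ whose $i$th bit is $R[0^k10^e10^i]$. A tuple
\[
\langle e,u,0^{|u|^e+e},z\rangle\quad\text{with}\quad|z|=a(|u|)+1
\]
is said to lie in the cell $(e,|u|)$ and to have \emph{guess} $z$. It
belongs to the set $H$ if $z<\tau(e,|u|)$, or if $z=\tau(e,|u|)$ and
$u\in L_e$. This condition is $z1\leq\tau(e,|u|)L_e[u]$, so $H\in\NP$ as
in Lemma~\ref{le:basic}. Using $\tau(e,n)$ as the advice reduces $L_e$
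to $H$. Hence $H$ is $\adv{(a(n)+1)}{m}$-complete.

Suppose that $L\adv{a(n)}{m}H$ via $f$ and advice strings $\alpha_n$. We
may assume that $f$ always outputs a tuple of the displayed form. On
inputs of length $n$, it can reach only cells with $e,k\leq\poly(n)$.
For $\alpha\in\bits^{a(n)}$, say that a cell is \emph{$\alpha$-mixed
with value $z$} if $f(\cdot,\alpha)$ sends both a member and a nonmember
of $L$, each of length $n$, to that cell with guess $z$. A guess other
than the tag determines membership in $H$. Therefore the value of an
$\alpha_n$-mixed cell is its tag.

\begin{claim}\label{cl:mixed}
For all large $n$, either some $\alpha_n$-mixed cell $(e,k)$ has
$k\geq n$, or at least two $\alpha_n$-mixed cells have
$k\geq n-\sqrt n$.
\end{claim}

\begin{proof}
Let $n$ be a large length at which the claim fails. Call $x\in\bits^n$
\emph{essential} if $f(x,\alpha_n)$ lies in an $\alpha_n$-mixed cell and
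its guess is the tag of that cell. The number of distinct queries made
on essential inputs is at most
\[
2^{n-1}+\poly(n)\,2^{n-\sqrt n}\leq\tfrac34\,2^n.
\]
So at least one of the following holds.
\begin{enumerate}
\item At least $2^n/8$ inputs produce the same query as an earlier input
  of length $n$. A predictor that knows $\alpha_n$ can copy the earlier
  bit of $L$ on each of them.
\item At least $2^n/8$ inputs are not essential. Classify them by cell,
  and by whether the guess is below, equal to, or above the tag. Then
  $L$ is constant on each class, and some class has at least
  $2^n/\poly(n)$ members. Let $x_1$ and $x_2$ have the least and
  greatest guesses in this class. The class consists of all inputs that
  go to the same cell as $x_1$ with a guess between those of $x_1$ and
  $x_2$, inclusive. A predictor that knows $\alpha_n$, $x_1$, $x_2$, and
  $L[x_1]$ can predict $L$ on the whole class.
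\end{enumerate}
Thus one predictor from an explicit list of at most $J=2^{a(n)+2n+2}$
makes at least $2^n/\poly(n)$ predictions at length $n$, all of them
correct. For every $n$, back each predictor on the list with an account
of $2^{-n}/J$. This martingale takes time $2^{O(n^d)}$ to bet on a
string of length $n$. If the claim failed infinitely often, it would
succeed on $L$.
\end{proof}

Call a length $n$ \emph{smooth} if
\[
a(n)+1\leq2\bigl(a(\lceil n-\sqrt n\,\rceil)+1\bigr).
\]
There are infinitely many smooth lengths. Otherwise, iterating the
reverse inequality would give $a(n)\geq2^{\Omega(\sqrt n)}$. At every
large smooth $n$, Claim~\ref{cl:mixed} shows that the tags of the
$\alpha_n$-mixed cells with $k\geq n-\sqrt n$ contain at least $a(n)+1$
bits in total.

We now bet on $R$. Let $n_1$ be a sufficiently large smooth length, and
let $n_{i+1}$ be the least smooth length above $2^{n_i}$. At stage
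$n=n_i$ there is one predictor for each $\alpha\in\bits^{a(n)}$. It
computes $L$ on $\bits^n$ and finds all $\alpha$-mixed cells with
$k\geq n-\sqrt n$. It predicts that the tag of each such cell is the
least value with which the cell is $\alpha$-mixed.

The martingale divides its current capital equally among these
$2^{a(n)}$ predictors and backs them all. The predictor for $\alpha_n$
makes at least $a(n)+1$ predictions, all correct, so the capital at
least doubles. The strings involved have lengths between $n/2$ and
$\poly(n)$. Hence the stages do not overlap, and the bet on a string $x$
takes time $2^{O(|x|^{d'})}$. This contradicts the randomness of $R$.
\end{proof}

Constant advice bounds give the following corollary. Its case $k=0$ is
\cite[Theorem 3.1]{HS18}.

\begin{corollary}
If $\mup(\NP)\neq0$, then for every $k\geq0$ there is a
$\adv{(k+1)}{m}$-complete set that is not $\adv{k}{m}$-complete.
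\end{corollary}

Theorem~\ref{th:hier} also applies to $a(n)=\lfloor\log(n+1)\rfloor$ and
to $a(n)=n^c$, so the hierarchy is strict within logarithmic advice and
within polynomial advice.

Two questions remain. We do not know whether the Measure Hypothesis
alone gives a $\adv{1}{m}$-complete set that is not
$\red{btt}$-complete. We also do not know whether the Errorless
Hypothesis in Theorem~\ref{th:m} can be replaced by a worst-case
assumption, such as the non-collapse of the polynomial-time hierarchy.
Our proof needs average-case hardness in Claim~\ref{cl:tour}, because an
extractor may miss a small fraction of the instances.

\end{document}
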